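# Which wait-free impossibilities can epistemic logic prove?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logical method of Goubault, Ledent and Rajsbaum proves a distributed task unsolvable by exhibiting a positive epistemic formula that is valid in the task model but not in the protocol model. We characterize the finite tasks, for any number of processes, that have such an obstruction for every number of rounds of iterated immediate snapshot. The criterion is decidable, in polynomial time for a fixed number of processes, although solvability itself is undecidable. Obstructions that persist for logarithmically many rounds persist forever. We also settle the existence of obstructions to set agreement for all numbers of processes.

## 1. Introduction

A *logical obstruction* [9] is a positive epistemic formula about the inputs that holds throughout the model of a task and fails somewhere in the model of a protocol. To prove a task wait-free unsolvable in this way, one needs an obstruction for $r$ rounds of iterated immediate snapshot (IIS) for every $r$. For which tasks is this possible?

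### Previous results

- Goubault, Ledent and Rajsbaum [9] gave obstructions for consensus and approximate agreement. They left $k$-set agreement as an open problem.
- Nishida found an obstruction to $k$-set agreement for one round, using distributed knowledge (see [17]). Obstructions to majority consensus for three processes appear in [10].
- Two-process equality negation is unsolvable but has no obstruction [6].
- Hoshino [13] characterized obstructions by simulations. This decides their existence for each **fixed** $r$. He also showed that $k$-set agreement, $k\ge2$, has no obstruction using individual knowledge only. With distributed knowledge, he excluded multi-round obstructions for **three processes**.

To my knowledge, no characterization or decision procedure was known when $r$ is unbounded. The corresponding question about solvability is undecidable already for three processes [8, 12].

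### New results

Let $n\ge2$ be the number of processes, let $N$ be the number of allowed input–output pairs of the task, and put $M=n!\,N$. Formulas may use distributed knowledge of any group, and may depend on $r$.

**Theorem A.** There is a bound $r^*=O(n^3\log M)$ such that the following are equivalent for every finite task.

1. For some $r$, there is no obstruction for $r$ rounds of IIS.
2. The task has a nonempty *stable family*, a finite object defined in Section 3.
3. For every $r\ge r^*$, there is no obstruction for $r$ rounds of IIS.

These conditions can be decided in time $M^{O(n)}$.

So for fixed $n$, the method cannot prove a lower bound above $O(\log N)$ rounds for any solvable task. Approximate agreement attains this order [9]. In contrast, undecidability implies that the round complexity of solvable three-process tasks has no computable bound.

**Theorem B.** A colorless task $(\mathcal I,\mathcal O,\Delta)$ satisfies the conditions of Theorem A if and only if there are nonempty vertex sets $U_x\subseteq\Delta(x)$ such that, for each input edge $xy$, the sets $U_x$ and $U_y$ meet the same connected components of $\Delta(xy)$.

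In particular, the method proves no loop agreement task unsolvable.

**Theorem C.** Let $k\ge2$ and $r\ge2$. For every $n$, there is no obstruction to $k$-set agreement for $r$ rounds of IIS, or for $r$ rounds of synchronous message passing with crashes.

Together with Nishida's formula, this answers the question of [9]. For $2\le k<n$, with $n$ input values and $r\ge1$, an IIS obstruction exists exactly when $r=1$.

**Corollary D.**

1. Suppose that each process's outputs lie in a semilattice, and that the allowed output vectors for each input are closed under coordinatewise joins. Then wait-free solvability is decidable in time $M^{O(n)}$, and a solvable task is solvable in $r^*$ rounds.
2. For an arbitrary finite task, it is decidable whether every $r$ admits an obstruction using individual knowledge only.

### Method and scope

The test trees of Section 2 are analogous to the *life trees* of Bílková, van Ditmarsch, Kuznets and Randrianomentsoa [2]. They encode definability of a three-valued formula as embeddability of a labelled tree in a simplicial model, and turn a failed embedding back into a formula. For tasks, Lemma 1 similarly shows that obstructions only test trees. Passing all tree tests is witnessed by assigning sets of outputs to executions, and such assignments can be combined by union. The main new step, Lemma 6, uses unions to glue local assignments from pairwise compatibility alone.

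We work in the framework of [9, 13], where atoms describe inputs. The extensions in [6, 16] label the protocol model with the outputs of a hypothetical solution. That is a different notion of proof, and our results do not concern it.

## 2. Obstructions and trees

Let $\Pi$ be the set of processes. The *input complex* $I$ is a finite simplicial complex, including the empty simplex. Each vertex $v$ consists of a process $\chi(v)$ and an input value. Each facet $X$ has exactly one vertex $X_a$ for each $a\in\Pi$.

A *task* assigns to each facet $X$ a nonempty finite set $T_X$ of output vectors $t=(t_a)_{a\in\Pi}$. Thus $N=\sum_X|T_X|$. For a set $Z$ of vectors, $Z|_G$ denotes its projection to $G\subseteq\Pi$. The projection to $\emptyset$ records whether $Z$ is empty.

A *model* is a finite set of worlds $e$, each with an input facet $X(e)$, together with symmetric transitive relations $\sim_a$ such that $e\sim_a e'$ implies $X(e)_a=X(e')_a$. Write $\sim_G$ for $\bigcap_{a\in G}\sim_a$. The relations are reflexive except in the crash model of Section 8.

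The *task model* has worlds $(X,t)$ with $t\in T_X$. Two worlds are $\sim_a$-related if $a$ has the same input and output in both.

The *IIS model* $P_r$ has as worlds the executions consisting of an input facet and $r$ ordered partitions of $\Pi$. In each round, a process hears the processes in its own block and in earlier blocks. Its initial view is its input. Its new view lists the processes it hears, with their previous views. The relation $\sim_a$ is equality of $a$'s final view.

*Positive formulas* are given by
$$\varphi::=v\mid\neg v\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid D_G\varphi\qquad(\emptyset\ne G\subseteq\Pi).$$
The atom $v$ holds at $e$ if $v\in X(e)$. The formula $D_G\varphi$ holds at $e$ if $\varphi$ holds at all $e'\sim_Ge$. Individual knowledge is the case $|G|=1$.

An *obstruction* for a model $P$ is a positive formula valid in the task model but not in $P$. Adding common knowledge, common distributed knowledge or positive fixed points does not affect the existence of obstructions, since on two finite models these can be replaced by finite unfoldings.

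A *multisolution* on $P$ assigns a nonempty set $S(e)\subseteq T_{X(e)}$ to each world so that
$$e\sim_Ge'\quad\Longrightarrow\quad S(e)|_G=S(e')|_G.\tag{1}$$
A *solution* is a multisolution whose values are singletons. A task is wait-free solvable if it has a solution on some $P_r$.

A *test tree* is a finite rooted tree whose nodes are labelled by input facets and whose edges are labelled by nonempty groups. An *embedding at $e$* maps nodes to worlds with the prescribed inputs, the root to $e$, and each $G$-edge to a $\sim_G$-related pair. It need not be injective.

**Lemma 1.** The following are equivalent:

- (i) there is no obstruction for $P$;
- (ii) every test tree that embeds in $P$ embeds in the task model;
- (iii) $P$ has a multisolution.

The same holds when all groups are restricted to singletons.

The equivalence of (i) and (iii) is essentially Hoshino's theorem [13], and that of (ii) and (iii) is familiar from constraint satisfaction [7]. The proof uses root-merging and grafting operations like those of [2].

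*Proof.* (i)⇒(ii). For a tree $\theta$ with root label $X$ and subtrees $\theta_i$ attached by $G_i$-edges, put
$$\psi_\theta=\bigvee_{v\in X}\neg v\ \vee\ \bigvee_iD_{G_i}\psi_{\theta_i}.$$
By induction, $\psi_\theta$ holds exactly where $\theta$ does not embed. So a tree violating (ii) gives an obstruction.

(ii)⇒(iii). Let $S(e)$ consist of those $t\in T_{X(e)}$ such that every tree embedding at $e$ also embeds at $(X(e),t)$. Choose a witnessing tree for each excluded $t$, and merge their roots with a single node labelled $X(e)$. The resulting tree $\theta_e$ embeds at $e$. In the task model it embeds exactly at the worlds $(X(e),t)$ with $t\in S(e)$. Hence $S(e)\ne\emptyset$ by (ii).

Let $e\sim_Ge'$ and $t\in S(e)$. Attach $\theta_{e'}$ by a $G$-edge to a new root labelled $X(e)$. This tree embeds at $e$, hence at $(X(e),t)$. So some $t'\in S(e')$ agrees with $t$ on $G$. Symmetry gives (1).

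(iii)⇒(i). Induction on $\varphi$ shows that if $t\in S(e)$ and $\varphi$ holds at $(X(e),t)$, then $\varphi$ holds at $e$. The step for $D_G$ uses (1). Since each $S(e)$ is nonempty, validity transfers to $P$. ∎

## 3. Stable families

A vertex $v\notin\sigma$ *extends* $\sigma\in I$ if $\sigma v:=\sigma\cup\{v\}$ lies in $I$. A *completion* of $\sigma$ is an ordering $d$ of $X\setminus\sigma$, for some facet $X\supseteq\sigma$.

A *$\sigma$-family* $B$ assigns a set $B(d)\subseteq T_X$ to each completion $d$. If $v$ extends $\sigma$, define the $\sigma v$-family $B^v$ by $B^v(d)=B(v,d)$. Write $B^{vw}=(B^v)^w$. Inclusions, unions and intersections of families are pointwise. Every family has total size at most $M$.

We define *stable* $\sigma$-families, and equivalence relations $\approx_a$ on them for $a\in\chi(\sigma)$, by downward induction on $|\sigma|$. At every level, $\approx_{a,b}$ is the equivalence relation on stable families generated by $\approx_a$ and $\approx_b$.

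**If $\sigma$ is a facet,** a family is just a subset of $T_\sigma$. Every family is stable, and $B\approx_aC$ means $B|_{\Pi\setminus\{a\}}=C|_{\Pi\setminus\{a\}}$.

**Otherwise,** $B$ is stable if:

- **(S1)** all the sets $B(d)$ have the same projection to $\chi(\sigma)$;
- **(S2)** every $B^v$ is stable;
- **(S3)** $B^{vw}\approx_{\chi(v),\chi(w)}B^{wv}$ whenever $v$ extends $\sigma$ and $w$ extends $\sigma v$.

For stable $B$ and $C$, put
$$B\approx_aC\iff B^v\approx_{a,\chi(v)}C^v\text{ for every }v\text{ extending }\sigma.\tag{2}$$

By (S1), the sets of a stable family are all empty or all nonempty. By induction, $\approx_a$ preserves nonemptiness. Condition 2 of Theorem A asks for a nonempty stable $\emptyset$-family.

For $n=2$, this asks for nonempty sets of outputs at the input vertices such that, over each input edge $X$, both sets lie in the graph $T_X$ and meet the same components. It is a set-valued analogue of the graph criterion of [3].

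**Lemma 2.** Unions of stable families are stable. If $B\approx B'$ and $C$ is stable, then $B\cup C\approx B'\cup C$. Here $\approx$ is any $\approx_a$ or $\approx_{a,b}$.

*Proof.* At each level, the assertion for $\approx_{a,b}$ follows from those for $\approx_a$ and $\approx_b$, applied along a chain. Use downward induction. Projection commutes with union, which handles facets and (S1). Conditions (S2), (S3) and (2) follow from the induction hypothesis. ∎

Hence each $\approx_a$-class has a greatest element, which we denote $\mathrm{cl}_aB$ for $B$ in the class. Define $\mathrm{cl}_{a,b}B$ likewise. These operators are monotone: if $B\subseteq C$ are stable, then $\mathrm{cl}\,B\cup C\approx B\cup C=C$, so $\mathrm{cl}\,B\subseteq\mathrm{cl}\,C$. Also, every family $U$ has a greatest stable subfamily $\mathrm{st}\,U$, possibly empty.

**Lemma 3.** If $B\approx_{a,b}C$, then a chain of at most $4M$ steps $\approx_a$ or $\approx_b$ joins them. The operators $\mathrm{st}$, $\mathrm{cl}_a$ and $\mathrm{cl}_{a,b}$ are computable in time $M^{O(n)}$.

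*Proof.* Apply $\mathrm{cl}_a$ and $\mathrm{cl}_b$ alternately to $B$. Within $2M$ steps this reaches a family $F$ fixed by both. By monotonicity, the stable subfamilies of $F$ are closed under $\approx_a$ and $\approx_b$. So $F=\mathrm{cl}_{a,b}B$. This gives the chain bound, and computes $\mathrm{cl}_{a,b}$ from $\mathrm{cl}_a$ and $\mathrm{cl}_b$.

At a facet, $\mathrm{cl}_a$ is computed directly and $\mathrm{st}$ is the identity. Suppose $\sigma$ is not a facet.

To compute $\mathrm{cl}_aB$, put $U^v=\mathrm{cl}_{a,\chi(v)}B^v$ and $C=\mathrm{st}\,U$. By (2), every family $\approx_a$-equivalent to $B$ lies in $C$. Conversely, $B^v\subseteq C^v\subseteq U^v$ gives
$$C^v=B^v\cup C^v\approx_{a,\chi(v)}U^v\cup C^v=U^v\approx_{a,\chi(v)}B^v.$$
Thus $C=\mathrm{cl}_aB$.

To compute $\mathrm{st}\,U$, repeat the following until nothing changes.

1. Delete each vector whose projection to $\chi(\sigma)$ does not occur in all the sets $U(d)$.
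2. Replace each $U^v$ by $\mathrm{st}\,U^v$.
3. Simultaneously replace each $U^{vw}$ by $U^{vw}\cap\mathrm{cl}_{\chi(v),\chi(w)}U^{wv}$.

Every stable subfamily survives these steps. At termination, (S1) and (S2) hold. Each of $U^{vw}$ and $U^{wv}$ lies in the closure of the other, so their closures coincide and (S3) holds.

Each procedure performs polynomially many steps and recursive calls, and the recursion depth is $O(n)$. ∎

Applying $\mathrm{st}$ to the full $\emptyset$-family therefore decides condition 2 in the stated time.

## 4. From a multisolution to a stable family

We prove 1⇒2 in Theorem A. Let $S$ be a multisolution on $P_r$, as given by Lemma 1.

For $\sigma\in I$, let $E(\sigma)$ be the set of $r$-round IIS executions of the processes $\chi(\sigma)$ alone, with input $\sigma$. The set $E(\emptyset)$ consists of the empty execution. The elements of $E(\sigma)$ are the facets of a subdivision of the simplex $\sigma$, whose vertices are the final views [11]. In a subdivided simplex, the link of a face of codimension two is a path or a cycle. This gives:

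> (∗) If two executions in $E(\sigma)$ give the same views to all processes other than $a$ and $b$, then they are joined by a sequence in $E(\sigma)$ in which each step changes only the view of $a$ or only the view of $b$.

For $\tau\in E(\sigma)$ and $v$ extending $\sigma$, obtain $\tau v\in E(\sigma v)$ by scheduling $\chi(v)$ alone and last in every round. This changes no view in $\tau$. Define a $\sigma$-family by
$$B_\tau(v_1,\dots,v_m)=S(\tau v_1\cdots v_m),$$
so that $B_\tau^v=B_{\tau v}$.

We show by downward induction on $|\sigma|$ that each $B_\tau$ is stable, and that $B_\tau\approx_aB_{\tau'}$ whenever $\tau$ and $\tau'$ differ only in the view of $a$.

For facets this is (1). Otherwise, (S1) follows from (1) and nonemptiness, and (S2) holds by induction. The executions $\tau vw$ and $\tau wv$ differ only in the views of $\chi(v)$ and $\chi(w)$. So (∗) and the induction hypothesis give (S3).

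If $\tau$ and $\tau'$ differ only at $a$, then $\tau v$ and $\tau'v$ differ only at $a$ and $\chi(v)$. The same argument gives $B_{\tau v}\approx_{a,\chi(v)}B_{\tau'v}$, which is (2).

The empty execution now gives a nonempty stable $\emptyset$-family. ∎

## 5. Freezing and gluing

For the converse we allow more executions, using the tournament rounds of [1], and we give the processes auxiliary clocks.

### Schemes

Fix $\sigma\in I$ and a set $A\supseteq\Pi\setminus\chi(\sigma)$ of *active* processes. A *round* on $A$ is a reflexive relation "hears" in which, of any two processes, at least one hears the other. IIS rounds have this property.

An *execution over $(\sigma,A)$*, with $r$ rounds and clock range $\ell$, is a triple $(X,s,g)$ where:

- $X\supseteq\sigma$ is an input facet;
- $s:A\to\{0,\dots,\ell\}$ satisfies $|s_a-s_b|\le1$ for all $a,b\in A$;
- $g$ is a sequence of $r$ rounds on $A$.

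An active process starts with view $(X_a,s_a)$ and updates it as before. Its *clock* $s_a$ is an extra input and does not change during the execution. An inactive process has the constant view $X_a$, which is determined by $\sigma$.

These executions form a model. A multisolution on it is a *scheme over $(\sigma,A)$*. It is *clock-free* if $\ell=0$. By (1), all values of a scheme have the same projection to $\Pi\setminus A$.

We repeatedly use the following **pullback principle**. Suppose a map $f$ between sets of executions preserves inputs, and each process's view in $f(e)$ is determined by its view in $e$. Then $S\circ f$ is a scheme whenever $S$ is.

In particular, we may:

- restrict a scheme to a larger $\sigma$;
- enlarge $A$ and ignore the new processes;
- add initial rounds and ignore them;
- give a clock-free scheme clocks that it ignores.

We keep the same name for a scheme after these operations.

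### Homotopies

Let $A\ne\emptyset$, and let $S,S'$ be clock-free schemes over $(\sigma,A)$. A *homotopy of length $\ell$* from $S$ to $S'$ is a scheme with clock range $\ell$ that equals $S$ when all clocks are $0$, and equals $S'$ when all clocks are $\ell$. We write $S\simeq S'$ if one exists.

Constant homotopies exist in every length, and homotopies can be reversed. They can also be concatenated, with lengths adding.

To see this, take homotopies $S\simeq S'$ and $S'\simeq S''$ of lengths $\ell$ and $\ell'$, padded to the same number of rounds. In an execution with clock range $\ell+\ell'$, either all clocks are at most $\ell$ or all are at least $\ell$. Use the first homotopy or the shifted second one accordingly. They agree when all clocks equal $\ell$.

It remains to check (1) when $e\sim_Ge'$ are of different kinds. Every clock occurring in a view of a member of $G$ then equals $\ell$. Resetting all clocks to $\ell$ in both executions leaves those views unchanged. So both projections to $G$ equal the corresponding projection of $S'$.

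### Freezing a process

Write $A_\sigma=\Pi\setminus\chi(\sigma)$. A *$\sigma$-scheme* is a clock-free scheme over $(\sigma,A_\sigma)$.

Let $S$ be a $\sigma$-scheme, let $v$ extend $\sigma$, and put $c=\chi(v)$. Define the $\sigma v$-scheme $S^v$ by inserting $c$ into every round, hearing only itself and heard by everyone, and then applying $S$. The views of $c$ are determined by $v$, so this is a pullback.

**Lemma 4 (freezing).** If $S$ has $r$ rounds, then $S\simeq S^v$ over $(\sigma v,A_\sigma)$, with $r$ rounds and length $2r$.

*Proof.* Given $(X,s,g)$, modify round $j$, for $1\le j\le r$, as follows.

- If $s_c\ge2j$, then $c$ hears only itself.
- If $a\ne c$ and $s_a\ge2j-1$, then $a$ additionally hears $c$.

Call the result $g'$. It consists of rounds, because $s_c\ge2j$ forces $s_a\ge2j-1$ for every $a$.

We show by induction on $j$ that each process can compute its view after round $j$ of $(X,g')$ from its actual view. It knows its clock, so it knows whom it hears in $g'$. For the processes it actually hears, the induction hypothesis supplies their previous views. If it additionally hears $c$, then $s_c\ge2j-2$. So $c$ heard only itself in the first $j-1$ modified rounds, and the required view is determined by $v$.

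Hence $(X,s,g)\mapsto S(X,g')$ is a scheme. It equals $S$ when all clocks are $0$, and $S^v$ when all are $2r$. ∎

### Gluing

We first recall a standard averaging bound [4]. Distances are in the maximum norm.

**Lemma 5.** Suppose the active processes start with points at pairwise distance at most $1$. In each round, let each take the average of the points it hears. After $q$ rounds, the pairwise distances are at most $\exp(-q/n)$.

*Proof.* Any two processes hear a common process, namely one of the two. It has weight at least $1/n$ in both averages. So each round multiplies the diameter by at most $1-1/n$. ∎

Now consider executions over $(\sigma,A)$, with $A\ne\emptyset$ and any fixed clock range. Let $J$ be a finite set. For each $p\in J$, let $S_p$ be a clock-free $r$-round scheme over $(\sigma_p,A)$, where $\sigma_p\supseteq\sigma$. Each active process *proposes* an element of $J$ as a function of its initial view.

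**Lemma 6 (gluing).** Assume that:

- (a) whenever $p$ is proposed, the input facet contains $\sigma_p$;
- (b) all the $S_p$ have the same projection to $\Pi\setminus A$;
- (c) whenever $p\ne p'$ can be proposed in the same execution, there is an $r$-round homotopy $H_{pp'}$ from $S_p$ to $S_{p'}$ over $(\sigma_p\cup\sigma_{p'},A)$, of length at most $\ell$.

Let $q\ge n\ln(2n(\ell+4))$ be an integer. Then there is a scheme $S$ over $(\sigma,A)$ with $q+r$ rounds such that $S(e)=S_p(e)$ whenever some active process learns of no proposal other than $p$ during the first $q$ rounds of $e$.

*Proof.* Lengthen all homotopies to exactly $\ell$. Put
$$\varepsilon=\frac1{2n},\qquad\delta=\frac{\varepsilon}{\ell+4}.$$

Each active process starts at the unit vector of its proposal in $\mathbb R^J$ and averages for $q$ rounds. It obtains a probability vector $x_a(e)$, determined by its view and supported on the proposals it has learned of. By Lemma 5, the points in one execution are within $\delta$ of each other. Each point has at most $n$ nonzero coordinates, so some coordinate is at least $2\varepsilon$.

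We define two kinds of partial assignments, called *patches*, and say when each is *on*. They evaluate the given schemes on the last $r$ rounds.

*Basic patches.* For $p\in J$, put $F_p(e)=S_p(e)$ whenever $p$ is proposed in $e$. This patch is on if $x_a(e)(p)\ge\varepsilon$ for some active $a$. In that case every active $b$ satisfies
$$x_b(e)(p)\ge\varepsilon-\delta>0.\tag{3}$$

*Transition patches.* Let $z$ be a point obtained by some process in some execution. Let $p\ne p'$ satisfy $z(p)\ge\varepsilon$ and $z(p')\ge2\varepsilon$. Both were proposed in that execution, so $H_{pp'}$ exists. Define new clocks by
$$s^z_a(e)=\min\Bigl\{\ell,\ \max\bigl\{0,\ \lfloor\|x_a(e)-z\|/\delta\rfloor-2\bigr\}\Bigr\}.$$
Within one execution these differ by at most $1$. Whenever $p$ and $p'$ are both proposed in $e$, let $F_{pp'z}(e)$ be $H_{pp'}$ evaluated with these clocks.

This patch is on if $\|x_a(e)-z\|\le(\ell+2)\delta$ for some active $a$. In that case every point of $e$ is within $(\ell+3)\delta<\varepsilon$ of $z$. So every active $b$ satisfies
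$$x_b(e)(p)>0,\qquad x_b(e)(p')>\varepsilon.\tag{4}$$

By (3) and (4), a patch is defined wherever it is on. By the pullback principle, it satisfies (1) on its domain. Put
$$S(e)=\bigcup\{F(e):F\text{ is on at }e\}.$$
Some basic patch is always on, so $S(e)$ is a nonempty subset of $T_{X(e)}$.

**Claim.** If $F$ is on at $e$, and $e\sim_be'$ for an active $b$, then $F$ is defined at $e'$ and $F(e')\subseteq S(e')$.

We have $x_b(e)=x_b(e')$, so (3) or (4) shows that $F$ is defined at $e'$. If $F$ is on at $e'$, we are done. Suppose it is off.

If $F=F_p$, choose a point $z=x_a(e)$ with $z(p)\ge\varepsilon$. Since $x_b(e')(p)<\varepsilon$, we have $z(p)<\varepsilon+\delta<2\varepsilon$. So $z(p')\ge2\varepsilon$ for some $p'\ne p$. Every point of $e'$ is within $2\delta$ of $z$. Therefore $F_{pp'z}$ is on at $e'$ with all its clocks $0$, and its value there is $F_p(e')$.

If $F=F_{pp'z}$, then every point of $e'$ is farther than $(\ell+2)\delta$ from $z$. All its clocks equal $\ell$, so $F(e')=F_{p'}(e')$. By (4), $F_{p'}$ is on at $e'$. This proves the claim.

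Now let $e\sim_Ge'$. If $G$ contains an active process, then every patch $F$ that is on at $e$ satisfies
$$F(e)|_G=F(e')|_G\subseteq S(e')|_G.$$
Taking unions and using symmetry gives (1). If $G$ contains no active process, all patch values have the same projection to $G$. This follows from (b), since a homotopy has the same projection to $\Pi\setminus A$ as its ends. So $S$ is a scheme.

Finally, suppose that $b$ learns only of $p$. Then $x_b(e)$ is the unit vector at $p$. By (3) and (4), $F_p$ is the only patch that is on. ∎

## 6. From a stable family to a multisolution

The *trace* of a $\sigma$-scheme $S$ is the $\sigma$-family
$$(\operatorname{tr}S)(v_1,\dots,v_m)=S^{v_1\cdots v_m}.$$
The right side is a scheme with only one execution, which we identify with its value. Equivalently, it is the value of $S$ when $\chi(v_i)$ hears exactly $\chi(v_1),\dots,\chi(v_i)$ in every round. We have $\operatorname{tr}(S^v)=(\operatorname{tr}S)^v$. Adding ignored rounds does not change the trace.

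Choose integers $q$ and $\ell$ with
$$\ell=12M+4n^2q,\qquad q\ge n\ln(2n(\ell+4)).$$
Since $M\ge n\ge2$, we may take $q=\lceil Cn\ln M\rceil$ for a sufficiently large absolute constant $C$.

**Proposition 7.** Let $\sigma\in I$ and $m=n-|\sigma|$.

**(i)** Every nonempty stable $\sigma$-family is the trace of a $\sigma$-scheme with $m^2q$ rounds.

Now let $S,S'$ be $r$-round $\sigma$-schemes with stable traces, where $m^2q\le r\le n^2q$.

**(ii)** If $\operatorname{tr}S\approx_a\operatorname{tr}S'$, then $S\simeq S'$ over $(\sigma,A_\sigma\cup\{a\})$, with $r+mq$ rounds and length at most $3$.

**(iii)** If $\operatorname{tr}S\approx_{a,b}\operatorname{tr}S'$, then $S\simeq S'$ over $(\sigma,A_\sigma\cup\{a,b\})$, with $r+mq$ rounds and length at most $12M$.

*Proof.* For each $\sigma$, (iii) follows from (i) and (ii). By Lemma 3, the two traces are joined by a chain of between $1$ and $4M$ steps. Realize the intermediate families by (i), apply (ii) to each step, and concatenate.

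We prove (i) and (ii) by induction on $m$.

*The case $m=0$.* A $\sigma$-scheme is just a nonempty subset of $T_\sigma$, so (i) is immediate. In (ii), only $a$ is active. Use $S$ when its clock is $0$ and $S'$ when its clock is $1$. This satisfies (1) because the two sets have the same projection to $\Pi\setminus\{a\}$.

*Part (i) for $m\ge1$.* Let $B$ be nonempty and stable. For each $v$ extending $\sigma$, (S2) and induction give a $\sigma v$-scheme $S_v$ with trace $B^v$ and $(m-1)^2q$ rounds.

Apply Lemma 6 with $A=A_\sigma$ and $\sigma_v=\sigma v$, where each active process proposes its own input vertex. Hypothesis (a) is clear. Hypothesis (b) follows from (S1), because the projection of $S_v$ to $\chi(\sigma)$ is constant and equals that of its trace.

For (c), suppose that $v\ne w$ are proposed together. Over $(\sigma vw,A_\sigma)$ we have
$$S_v\simeq(S_v)^w\simeq(S_w)^v\simeq S_w.$$
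The outer homotopies come from Lemma 4. The middle one comes from (S3) and part (iii) at $\sigma vw$. The total length is at most $4n^2q+12M=\ell$, and the number of rounds is $((m-1)^2+m-2)q$. If $m=1$, there are no such pairs.

The glued scheme has at most $m^2q$ rounds. In the execution defining its trace at $(v_1,\dots,v_m)$, the process $\chi(v_1)$ learns only of its own proposal. So the value there is that of $S_{v_1}$, namely $B(v_1,\dots,v_m)$.

*Part (ii) for $m\ge1$.* Put $A=A_\sigma\cup\{a\}$. For each $v$ extending $\sigma$, equation (2), part (iii) at $\sigma v$, and Lemma 4 give
$$S\simeq S^v\simeq(S')^v\simeq S'\qquad\text{over }(\sigma v,A).\tag{5}$$
This homotopy has $r+(m-1)q$ rounds and length at most $\ell$.

Apply Lemma 6 to executions over $(\sigma,A)$ with clock range $3$. The possible proposals are two symbols $L,R$ and the vertices extending $\sigma$. Set
$$(\sigma_L,S_L)=(\sigma,S),\qquad(\sigma_R,S_R)=(\sigma,S'),\qquad(\sigma_v,S_v)=(\sigma v,S).$$
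The processes propose as follows.

| Own clock | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| Process $a$ | $L$ | $L$ | $R$ | $R$ |
| Process $b\in A_\sigma$ | $L$ | $X_b$ | $X_b$ | $R$ |

Hypothesis (a) is clear, and (b) follows from (5) for any one $v$. Since clocks differ by at most $1$, the symbols $L$ and $R$ are never proposed together. The pairs $\{L,v\}$ and $\{v,w\}$ have constant homotopies, and the pairs $\{R,v\}$ have the homotopies (5). So (c) holds.

The glued scheme has $r+mq$ rounds. When all clocks are $0$, everyone proposes $L$, so it equals $S$. When all are $3$, it equals $S'$. It is the required homotopy. ∎

**Proof of Theorem A.** Put $r^*=n^2q=O(n^3\log M)$. Assume condition 2. Proposition 7(i) at $\sigma=\emptyset$ gives a clock-free scheme with $r^*$ rounds and all processes active. Pad it to any $r\ge r^*$ and restrict it to IIS executions. Lemma 1 gives condition 3. Clearly 3⇒1. Section 4 proves 1⇒2, and Lemma 3 gives the algorithm. ∎

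## 7. Colorless and join-closed tasks

A colorless task has a complex $\mathcal I$ of input values and a monotone map $\Delta$ from its nonempty simplices to nonempty subcomplexes of $\mathcal O$. The input vectors are those whose value set $\rho$ lies in $\mathcal I$. An output vector is allowed if its value set is a simplex of $\Delta(\rho)$.

**Proof of Theorem B.** Let $S$ be a multisolution on $P_r$. Let $U_x$ consist of all outputs occurring in $S$ on executions where every input is $x$.

Let $xy$ be an input edge. The executions with inputs in $\{x,y\}$ subdivide a connected complex. So any execution with all inputs $x$ is joined to one with all inputs $y$ by steps $\sim_a$ among these executions. By (1), any output vector at the start can be followed along this path, with consecutive vectors sharing a value. All their value sets are simplices of $\Delta(xy)$. Hence every vertex of $U_x$ is connected to $U_y$ in $\Delta(xy)$, and symmetrically.

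Conversely, suppose the sets $U_x$ are given. For an input vertex $v$ with value $x$, let $S_v$ be the constant scheme
$$\{(o,\dots,o):o\in U_x\}$$
over $(\{v\},\Pi)$.

Let $v,w$ be adjacent input vertices with values $x,y$. If $x=y$, their schemes coincide. Otherwise, choose a finite set $\Gamma$ of walks in $\Delta(xy)$ whose starting points form $U_x$ and whose endpoints form $U_y$. Pad the walks to a common length by repeating vertices. Then
$$H(X,s)=\{(\gamma(s_a))_{a\in\Pi}:\gamma\in\Gamma\}$$
is a zero-round homotopy from $S_v$ to $S_w$. Its vectors are allowed because the clocks take at most two consecutive values.

Apply Lemma 6 with $\sigma=\emptyset$ and each process proposing its input vertex. This gives a multisolution on some $P_r$. ∎

The first half of this proof used only singleton groups. So a colorless task that has obstructions for every $r$ already has them using individual knowledge.

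**Proof of Corollary D.** We use two standard devices from constraint satisfaction: taking joins [14] and passing to power sets [7].

For part 1, let $S$ be a multisolution. The join of $S(e)$ lies in $T_{X(e)}$. Its $a$-coordinate depends only on $S(e)|_{\{a\}}$, hence only on $a$'s view. So $P_r$ has a solution exactly when it has a multisolution, and Theorem A applies.

For part 2, define a new task by
$$T^\sharp_X=\{(Z|_{\{a\}})_{a\in\Pi}:\emptyset\ne Z\subseteq T_X\}.$$
It has a solution on $P_r$ exactly when the original task has an assignment of nonempty sets satisfying (1) for singleton groups. By Lemma 1, this means that there is no obstruction using individual knowledge. The task $T^\sharp$ is closed under coordinatewise unions, so part 1 decides whether such an $r$ exists. ∎

## 8. Set agreement after two rounds

In $k$-set agreement, every output must be some process's input, and at most $k$ distinct outputs may occur.

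In the synchronous crash model, processes send their views to everyone in each round. A process crashing in a round reaches an arbitrary subset in that round and sends nothing later. At least one process survives. We put $e\sim_ae'$ if $a$ survives in both executions with the same view. In IIS, every process counts as surviving.

Call a value $y$ *safe* for a survivor $a$ in $e$ if, in every $e'\sim_ae$, it occurs in the view of every survivor. This depends only on the view of $a$.

**Lemma 8.** In either model, with $r\ge2$, each execution $e$ has an input value $y(e)$ that is safe for all its survivors.

*Proof.* In IIS, take the input of a process in the first block of round 1. It occurs in every first-round view of $e$. Let $e'\sim_ae$ and $b\in\Pi$. In round 2 of $e'$, either $b$ hears $a$ or $a$ hears $b$. In the first case, $b$ learns the value from $a$. In the second, $b$ has the same first-round view as in $e$.

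In the crash model, take the input of a survivor $c$. Every survivor $a$ receives $c$'s second-round message. So in every $e'\sim_ae$, the process $c$ has that input and does not crash in round 1. All survivors of $e'$ therefore receive the value. ∎

**Proof of Theorem C.** It suffices to construct a multisolution for $k=2$. Let $S(e)$ consist of the vectors $t$ such that:

- each survivor $a$ has $t_a$ in its view; and
- there are input values $x,y$ of $e$ with $t\in\{x,y\}^\Pi$, such that $y$ is safe for every survivor $a$ with $t_a\ne y$.

These vectors are allowed outputs, and the constant vector $y(e)$ is one of them.

Let $t\in S(e)$ have witnesses $x,y$, and let $e\sim_Ge'$ with $G\ne\emptyset$. We extend $t|_G$ to a member of $S(e')$.

*Case 1: some $a\in G$ has $t_a\ne y$.* Then $y$ is safe for $a$, so every survivor of $e'$ has seen $y$. Assign $y$ outside $G$. The value $x=t_a$ occurs in $a$'s view, so it is an input of $e'$. The same witnesses $x,y$ work in $e'$.

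*Case 2: $t_a=y$ for all $a\in G$.* Assign $y(e')$ outside $G$. The witnesses $y,y(e')$ work by Lemma 8.

Symmetry gives (1), and Lemma 1 completes the proof. ∎

The conclusion also covers the guarded formulas $\mathsf{alive}(G)\Rightarrow\psi$ used for crashes in [15]. The guard holds throughout the task model, so the induction in Lemma 1 is unchanged. Thus for $k\ge2$, positive formulas about inputs cannot exclude even two synchronous rounds, although $\lfloor f/k\rfloor+1$ rounds are necessary with $f$ crashes and $n\ge f+k+1$ [5].
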